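\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[matrix,arrow]{xy}

\newtheorem{teo}{THEOREM}[section]
\newtheorem{prop}[teo]{PROPOSITION}
\newtheorem{lema}[teo]{LEMMA}
\newtheorem{obser}[teo]{REMARK}
\newenvironment{demo}{\noindent{\bf Proof.} }{\hfill$\square$\par\medskip}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Lim}{lim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\f}{\mathcal F}
\newcommand{\C}{\mathbf C}
\newcommand{\I}{\mathbf I}
\newcommand{\J}{\mathbf J}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathbf M}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sH}{\mathbb H}
\newcommand{\tL}{\tilde L}
\newcommand{\tE}{\tilde E}
\newcommand{\GL}{{\textstyle\int_{\K}L}}

\begin{document}

\title{A short proof of the Pirashvili--Redondo\\ spectral sequence}
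\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pirashvili and Redondo found a spectral sequence that computes the
Baues--Wirsching cohomology of a Grothendieck construction from its base and
its fibres. We give a short proof of their theorem, for all h-local
coefficients. The main point is that an adjunction between two categories
gives left adjoint functors from both of their factorization categories to a
common third category.
\end{abstract}

\section{Introduction}

Let $\K$ be a small category, $L:\K\to\CAT$ a diagram of small categories,
and $D$ a natural system on the Grothendieck construction $\GL$. Write $D_k$
for the restriction of $D$ to the fibre $L(k)$. Pirashvili and Redondo
\cite[Theorem 5.1]{PR} proved that, if $D$ is h-local (see Section
\ref{second}), there is a spectral sequence
\[
E_2^{pq}=H^p(\K,\sH^q(L(-),D_{(-)}))\Rightarrow H^{p+q}(\GL,D).
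\]
The purpose of this note is to give a simpler proof.

The proof in \cite{PR} has two parts. A bicomplex modelled on the work of
Thomason \cite{T} first gives a spectral sequence in which comma categories
$\tL(k)$ stand in place of the fibres. One then has to compare cohomology
across an adjunction between $\tL(k)$ and $L(k)$. This is the delicate part,
because adjoint functors need not preserve Baues--Wirsching cohomology
(Remark \ref{example}). Muro \cite[Theorem 6.5]{M} obtains such a comparison
from explicit cochain homotopies, which make the Baues--Wirsching complex a
$2$-functor. Pirashvili and Redondo evaluate both sides on injective
cogenerators: they attach two auxiliary categories to each cogenerator, split
them into components, and find an initial object in each component. Related
spectral sequences, for other functors or more general coefficients, were
later derived from Andr\'e's spectral sequence by G\'alvez-Carrillo, Neumann
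and Tonks \cite{GNT1,GNT2}, and from double complexes by Cegarra \cite{C} and
by K\i rt\i\c{s}o\u{g}lu and Yal\c{c}\i n \cite{KY}.

We show that the comparison requires no computation of cohomology. For an
adjunction between $\C$ and $\C'$, both factorization categories map by left
adjoints to one category,
\[
\f\C\longrightarrow\M\longleftarrow\f\C' .
\]
Restriction along a left adjoint does not change derived limits, so the two
groups to be compared are the same derived limit over $\M$ (Proposition
\ref{adj}). This is the contribution of the note. For the other part (Theorem
\ref{one}) we keep Thomason's idea, but an observation about coinduced
functors takes the place of the explicit bicomplex. Apart from elementary
properties of $\Ext$, the only result used without proof is the
hypercohomology spectral sequence.

\section{Baues--Wirsching cohomology and adjoint functors}

We begin with the definitions from \cite{BW}. Let $\C$ be a small category.
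Its \emph{factorization category} $\f\C$ has the arrows of $\C$ as objects,
and the morphisms $\alpha\to\alpha'$ are the pairs $(\nu,\psi)$ with
$\alpha'=\psi\alpha\nu$. Functors $D:\f\C\to\Ab$ are called \emph{natural
systems}; we put $\psi_*=D(\id,\psi)$ and $\nu^*=D(\nu,\id)$. The groups
$H^*(\C,D)$ are the cohomology of the complex
\[
F^n(\C,D)=\prod_{c_0\xleftarrow{\alpha_1}\cdots\xleftarrow{\alpha_n}c_n}
D(\alpha_1\cdots\alpha_n),
\]
where the composite means $\id_{c_0}$ if $n=0$, and
\begin{align*}
(df)(\alpha_1,\dots,\alpha_{n+1})={}&(\alpha_1)_*f(\alpha_2,\dots,\alpha_{n+1})
+\sum_{i=1}^n(-1)^if(\dots,\alpha_i\alpha_{i+1},\dots)\\
&+(-1)^{n+1}\alpha_{n+1}^*f(\alpha_1,\dots,\alpha_n).
\end{align*}
A functor $r:\C'\to\C$ gives a natural system $r^*D=D\circ\f r$ and a
restriction map $r^*:F^*(\C,D)\to F^*(\C',r^*D)$. A functor
$X:\C^{\op}\to\Ab$ is regarded as the natural system $(c\to d)\mapsto X(c)$.

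For a small category $\I$ and a functor $X:\I\to\Ab$, the derived limits are
$\Lim^n_{\I}X=\Ext^n(\Z,X)$, where $\Z$ is the constant functor. One has the
standard identifications \cite[4.4, 8.5]{BW}
\begin{equation}\label{ext}
H^*(\C,D)\cong\Lim^*_{\f\C}D,\qquad H^*(\C,X)\cong\Lim^*_{\C^{\op}}X .
\end{equation}
We recall the reason, which is the bar resolution. Let $B_n(\mu)$ be free
abelian on the factorizations $\mu=\alpha_0\cdots\alpha_{n+1}$, with boundary
the alternating sum of the ways to compose two adjacent factors. Prefixing an
identity contracts the augmented complex $B_*(\mu)\to\Z$. The functor $B_n$
is the sum, over all $n$-strings, of the projective functors
$\Z[\Hom_{\f\C}(\alpha_1\cdots\alpha_n,-)]$, and $\Hom(B_*,D)=F^*(\C,D)$ by
Yoneda's lemma. For the second identification, use the strings
$c_0\leftarrow\cdots\leftarrow c_n\leftarrow c$ with a given source $c$, and
contract by appending an identity.

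We also need the hypercohomology spectral sequence \cite[5.7.9]{W}, in the
following form. If $X^0\to X^1\to\cdots$ is a complex of functors $\I\to\Ab$
with $\Lim^p_{\I}X^n=0$ for all $n$ and all $p>0$, there is a first quadrant
spectral sequence
\begin{equation}\label{hyper}
E_2^{pq}=\Lim^p_{\I}H^q(X^*)\Rightarrow H^{p+q}(\Lim_{\I}X^*).
\end{equation}

The next lemma consists of two familiar cases of Shapiro's lemma; for the
first, compare \cite[Lemma 1.5, p.~10]{FFPS}.

\begin{lema}\label{shapiro}
{\rm (a)} If a functor $U:\J\to\I$ between small categories has a right
adjoint, then $\Lim^*_{\I}X\cong\Lim^*_{\J}XU$ for every $X:\I\to\Ab$.

{\rm (b)} Let $(j_s)_{s\in S}$ be a family of objects of a small category
$\K$ and $(A_s)_{s\in S}$ a family of abelian groups. Define
$X:\K^{\op}\to\Ab$ by
\[
X(k)=\prod_{s\in S}\Maps(\Hom_{\K}(j_s,k),A_s).
\]
Then $\Lim^pX=0$ for $p>0$, and the inclusion of the constant maps is an
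isomorphism $\prod_sA_s\to\Lim X$.
\end{lema}

\begin{demo}
(a) Let $V$ be right adjoint to $U$. Then $Y\mapsto YV$ is left adjoint to
$X\mapsto XU$, and both functors are exact. So if $P_*$ is a projective
resolution of $\Z$ on $\J$, then $P_*V$ is a projective resolution of $\Z$ on
$\I$, and $\Hom(P_*V,X)\cong\Hom(P_*,XU)$.

(b) Let $P_*$ be a projective resolution of $\Z$ on $\K^{\op}$. Evaluation at
the arrows $\id_{j_s}$ gives $\Hom(P_*,X)\cong\prod_s\Hom(P_*(j_s),A_s)$, and
each $P_*(j_s)$ is a free resolution of the group $\Z$.
\end{demo}

We can now prove the comparison result, in the full generality of
\cite[Proposition 2.3]{PR}. Let $l:\C\to\C'$ be left adjoint to $r$, with
unit $\epsilon:\id\to rl$. Given a natural system $E$ on $\C$, define a
second one by
\[
\tE(\alpha:a\to b)=E(\epsilon_b\alpha),\qquad \tE(\nu,\psi)=E(\nu,rl\psi).
\]
The maps $(\epsilon_b)_*$ form a morphism $\theta:E\to\tE$.

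\begin{prop}\label{adj}
For every natural system $E$ on $\C$ there is an isomorphism
$H^*(\C,\tE)\cong H^*(\C',r^*E)$, natural in $E$.
\end{prop}

\begin{demo}
For an arrow $\mu:c\to ry$, let $\hat\mu:lc\to y$ be its transpose, so that
$\mu=r(\hat\mu)\epsilon_c$. Let $\M$ be the category of triples
$m=(c,y,\mu:c\to ry)$, in which a morphism $(c,y,\mu)\to(c',y',\mu')$ is a
pair $(\nu:c'\to c,\ \psi:y\to y')$ with $\mu'=r(\psi)\mu\nu$. Define functors
\[
\xymatrix@C=45pt{\f\C\ar@<.6ex>[r]^{U}&
\M\ar@<.6ex>[l]^{V}\ar@<-.6ex>[r]_{V'}&\f\C'\ar@<-.6ex>[l]_{U'}}
\]
on objects and morphisms by
\begin{align*}
U(\alpha:a\to b)&=(a,lb,\epsilon_b\alpha), & U(\nu,\psi)&=(\nu,l\psi),\\
V(c,y,\mu)&=\mu, & V(\nu,\psi)&=(\nu,r\psi),\\
U'(\beta:w\to z)&=(rw,z,r\beta), & U'(\nu,\psi)&=(r\nu,\psi),\\
V'(c,y,\mu)&=\hat\mu, & V'(\nu,\psi)&=(l\nu,\psi).
\end{align*}
Transposing the second member of a pair gives
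\begin{align*}
\Hom_{\M}(U\alpha,m)
&=\{(\nu:c\to a,\ \hat\psi:lb\to y)\mid\mu=r(\hat\psi)\epsilon_b\alpha\nu\}\\
&\cong\{(\nu:c\to a,\ \psi:b\to ry)\mid\mu=\psi\alpha\nu\}
=\Hom_{\f\C}(\alpha,Vm),
\end{align*}
and transposing the first member gives
\begin{align*}
\Hom_{\M}(U'\beta,m)
&=\{(\nu:c\to rw,\ \psi:z\to y)\mid\mu=r(\psi\beta)\nu\}\\
&\cong\{(\hat\nu:lc\to w,\ \psi:z\to y)\mid\hat\mu=\psi\beta\hat\nu\}
=\Hom_{\f\C'}(\beta,V'm).
\end{align*}
These bijections are natural because transposition is, so $U$ and $U'$ both
have right adjoints. By definition $EVU=\tE$ and $EVU'=r^*E$. Hence
(\ref{ext}) and Lemma \ref{shapiro}(a) give
\[
H^*(\C,\tE)\cong\Lim^*_{\M}EV\cong H^*(\C',r^*E).
\]
\end{demo}

The category $\M$ is a twisted form of the comma category by which Lawvere
\cite{La} describes an adjunction; such categories are called couplings in
\cite[\S8.2]{Lu}. The composite $VU$ is the functor $\f(\epsilon)$ of
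\cite[\S3]{M}.

\begin{obser}\label{example}\rm
One cannot simply apply Lemma \ref{shapiro}(a) to $\f l$ and $\f r$, since
they need not be adjoint. On the category $0\to1$, let $D$ be $\Z$ on the
non-identity arrow and zero on the identities. Then $H^1=\Z$. The inclusion
of $0$ is a left adjoint and the inclusion of $1$ is a right adjoint, yet $D$
restricts to zero along both. Thus the invariance under adjoint functors with
arbitrary coefficients, stated in the arXiv versions of \cite[Lemma 2.2]{PR}
and \cite[\S2.1]{GNT2}, does not hold. The main theorem of \cite{PR} does not
depend on that lemma.
\end{obser}

\section{The Grothendieck construction and its comma categories}\label{groth}

Fix a small category $\K$ and a functor $L:\K\to\CAT$. An object of $\GL$ is
an object $j$ of $\K$ together with an object $x$ of $L(j)$. An arrow
$(\beta,\xi):(j,x)\to(j',x')$ consists of $\beta:j\to j'$ and
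$\xi:L(\beta)x\to x'$, and
\[
(\beta',\xi')(\beta,\xi)=(\beta'\beta,\ \xi'\circ L(\beta')\xi).
\]
Let $\pi:\GL\to\K$ be the projection.

Thomason's category $\tL(k)$ \cite[1.2.2]{T} is the comma category $\pi/k$.
We write its objects as $(\gamma,x)$, with $\gamma:j\to k$ and $x$ in $L(j)$.
Its arrows $(\gamma,x)\to(\gamma',x')$ are the arrows
$(\beta,\xi):(j,x)\to(j',x')$ of $\GL$ with $\gamma'\beta=\gamma$. Let
$i_k:\tL(k)\to\GL$ be the functor that forgets $\gamma$. Composition with
$\delta:k\to k'$ defines $\tL(\delta):\tL(k)\to\tL(k')$. This makes $\tL$ a
functor $\K\to\CAT$, and $i_{k'}\tL(\delta)=i_k$.

The fibre is embedded by $r_k:L(k)\to\tL(k)$, $y\mapsto(\id_k,y)$. An arrow
$(\beta,\xi):(\gamma,x)\to r_k(y)$ necessarily has $\beta=\gamma$, so it
amounts to an arrow $\xi:L(\gamma)x\to y$. Therefore $r_k$ has a left adjoint
$l_k$, with
\[
l_k(\gamma,x)=L(\gamma)x\qquad\text{and unit}\qquad
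\epsilon_{(\gamma,x)}=(\gamma,\id).
\]

\section{The first spectral sequence}

Let $D$ be a natural system on $\GL$. Restriction along the functors
$\tL(\delta)$ makes
\[
X^*(k)=F^*(\tL(k),i_k^*D)
\]
a complex of functors $\K^{\op}\to\Ab$. We denote its cohomology functors by
$\sH^q(\tL(-),i_{(-)}^*D)$. The following is \cite[Theorem 4.1]{PR}; the
bicomplex used there and in \cite[\S5]{KY} is $F^*(\K,X^*)$.

\begin{teo}\label{one}
Every natural system $D$ on $\GL$ gives a first quadrant spectral sequence
\[
E_2^{pq}=H^p(\K,\sH^q(\tL(-),i_{(-)}^*D))\Rightarrow H^{p+q}(\GL,D).
\]
\end{teo}

\begin{demo}
An $n$-string in $\tL(k)$ is the same as an $n$-string
$s=(g_0\xleftarrow{\alpha_1}\cdots\xleftarrow{\alpha_n}g_n)$ in $\GL$
together with an arrow $\pi g_0\to k$, since the remaining arrows
$\pi g_i\to k$ are determined by composition. Thus, naturally in $k$,
\[
X^n(k)=\prod_s\Maps\bigl(\Hom_{\K}(\pi g_0,k),\,D(\alpha_1\cdots\alpha_n)\bigr).
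\]
By Lemma \ref{shapiro}(b), the higher limits of $X^n$ vanish, and the cochain
maps $i_k^*:F^*(\GL,D)\to X^*(k)$ identify $F^*(\GL,D)$ with
$\Lim_{\K^{\op}}X^*$. In view of (\ref{ext}), the required spectral sequence
is (\ref{hyper}).
\end{demo}

\section{The second spectral sequence}\label{second}

Put $E_k=i_k^*D$ and $D_k=r_k^*E_k$, so that $D_k(\xi)=D(\id_k,\xi)$ for an
arrow $\xi$ of $L(k)$. The adjunction $(l_k,r_k)$ provides a natural system
$\tE_k$ on $\tL(k)$ and a morphism $\theta:E_k\to\tE_k$. At an arrow
$(\beta,\xi):(\gamma,x)\to(\gamma',x')$, this morphism is
\[
(\gamma',\id)_*:D(\beta,\xi)\longrightarrow D(\gamma,L(\gamma')\xi).
\]
Following \cite{PR}, call $D$ \emph{h-local} if
$\theta_*:H^*(\tL(k),E_k)\to H^*(\tL(k),\tE_k)$ is bijective for every $k$.

\begin{teo}[Pirashvili--Redondo]\label{two}
Let $L:\K\to\CAT$ be a functor on a small category and $D$ an h-local natural
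system on $\GL$. The groups $H^q(L(k),D_k)$ are the values of a functor
$\sH^q(L(-),D_{(-)}):\K^{\op}\to\Ab$, isomorphic to
$\sH^q(\tL(-),i^*_{(-)}D)$, and one has a first quadrant spectral sequence
\[
E_2^{pq}=H^p(\K,\sH^q(L(-),D_{(-)}))\Rightarrow H^{p+q}(\GL,D).
\]
\end{teo}

\begin{demo}
By the hypothesis and Proposition \ref{adj}, the composite
\[
\rho_k:H^q(\tL(k),i_k^*D)\xrightarrow{\ \theta_*\ }H^q(\tL(k),\tE_k)
\cong H^q(L(k),D_k)
\]
is an isomorphism. As in \cite{PR}, the functor structure is transported
along these isomorphisms: $\delta:k\to k'$ acts by
$\rho_k\,\tL(\delta)^*\rho_{k'}^{-1}$. Theorem \ref{one} now gives the
spectral sequence.
\end{demo}

\begin{obser}\rm
For any $D$, the map $\rho_k$ is just restriction to the fibre. Indeed, the
isomorphism of Lemma \ref{shapiro}(a) is restriction along $U$, because the
unit $P_*\to P_*VU$ is a map of resolutions of $\Z$. The identification
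(\ref{ext}) respects restrictions, because functors induce maps of bar
resolutions. For the adjunction $(l_k,r_k)$ we have $l_kr_k=\id$ and
$\epsilon r_k=\id$, hence $U'=U\circ\f r_k$. So the isomorphism of
Proposition \ref{adj} is $r_k^*$, and $\theta$ restricts to the identity of
$D_k$. Consequently $D$ is h-local exactly when all the restriction maps
$H^*(\tL(k),i_k^*D)\to H^*(L(k),D_k)$ are bijective.
\end{obser}

\begin{obser}\rm
The proof of Theorem \ref{one} applies to the comma categories $\pi/k$ of any
functor $\pi$ between small categories. That of Theorem \ref{two} needs in
addition only that each inclusion $\pi^{-1}(k)\to\pi/k$ has a left adjoint.
It therefore covers all precofibred categories in the sense of
\cite[\S1]{Q}, and in particular the Grothendieck constructions of
pseudofunctors. For earlier work on fibrations, see \cite[\S2]{GNT1}.
\end{obser}

\begin{thebibliography}{GNT2}

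\bibitem[BW]{BW} H.-J. Baues and G. Wirsching, Cohomology of small
categories, \emph{J. Pure Appl. Algebra} 38 (1985), 187--211.

\bibitem[C]{C} A. M. Cegarra, Cohomology of homotopy colimits of simplicial
sets and small categories, \emph{Mathematics} 8 (2020), no.~6, 981.

\bibitem[FFPS]{FFPS} V. Franjou, E. M. Friedlander, T. Pirashvili and
L. Schwartz, \emph{Rational representations, the Steenrod algebra and functor
homology}, Panoramas et Synth\`eses 16, Soc. Math. France, 2003.

\bibitem[GNT1]{GNT1} I. G\'alvez-Carrillo, F. Neumann and A. Tonks, Andr\'e
spectral sequences for Baues--Wirsching cohomology of categories,
arXiv:1112.3996.

\bibitem[GNT2]{GNT2} I. G\'alvez-Carrillo, F. Neumann and A. Tonks, Thomason
cohomology of categories, arXiv:1208.2889.

\bibitem[KY]{KY} M. K\i rt\i\c{s}o\u{g}lu and E. Yal\c{c}\i n, Thomason
cohomology and Quillen's Theorem~A, arXiv:2503.14659.

\bibitem[La]{La} F. W. Lawvere, \emph{Functorial semantics of algebraic
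theories}, Ph.D. thesis, Columbia University, 1963.

\bibitem[Lu]{Lu} J. Lurie, \emph{Kerodon}, \texttt{https://kerodon.net}.

\bibitem[M]{M} F. Muro, On the functoriality of cohomology of categories,
arXiv:math/0411478.

\bibitem[PR]{PR} T. Pirashvili and M. J. Redondo, Cohomology of the
Grothendieck construction, arXiv:math/0504282.

\bibitem[Q]{Q} D. Quillen, Higher algebraic $K$-theory I, Lecture Notes in
Math. 341, Springer, 1973, 85--147.

\bibitem[T]{T} R. W. Thomason, Homotopy colimits in the category of small
categories, \emph{Math. Proc. Cambridge Philos. Soc.} 85 (1979), 91--109.

\bibitem[W]{W} C. A. Weibel, \emph{An introduction to homological algebra},
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
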